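\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\textup{(K)}}
\newcommand{\cTp}{\textup{(T$_\infty$)}}
\newcommand{\cTm}{\textup{(T$_0$)}}
\newcommand{\cSC}{\textup{(SC)}}
\newcommand{\cS}{\textup{(S)}}

\title{Time functions on Lorentzian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the implications between stable causality, $K$-causality, the Seifert condition and the existence of time and temporal functions on the leaf space of a Lorentzian foliation. This answers a question of Puel Martins, Costa e Silva and Espinoza. No two of these conditions are equivalent in general. The last four are equivalent when transverse geodesics do not branch, and all five are equivalent when the leaf space is Hausdorff.\\
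The temporal functions are built from attractors that are invariant under holonomy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable causality of a spacetime can be expressed in several ways: with wider light cones, with increasing functions, or with closed order relations. The subject of this paper is what becomes of these descriptions when the spacetime is replaced by the leaf space of a foliation.

For spacetimes, the picture is complete. Hawking \cite{hawking} constructed a time function on every stably causal spacetime, and Bernal and S\'anchez \cite{BS} showed that a time function can be replaced by a smooth temporal function. Minguzzi \cite{min09,min10} proved that these conditions are also equivalent to $K$-causality. We refer to \cite{min19} for their equivalence with the antisymmetry of the Seifert relation, and to \cite{FS,BSu} for extensions to cone fields.

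A Lorentzian foliation is a foliation whose normal bundle carries a Lorentzian metric invariant under holonomy. Its leaf space can be a Lorentzian orbifold, the quotient of a spacetime by an arbitrary countable group of isometries, or something much more singular. Causality theory for such spaces was started in \cite{CMC}. Puel Martins, Costa e Silva and Espinoza \cite{MCE} then introduced transverse versions of the descriptions of stable causality. They proved some implications in general, and most of the equivalences for simple foliations, whose leaves are the fibres of a submersion. They left open whether, and to what extent, the equivalences hold for general foliations. They also pointed out that the theory of cone fields does not apply directly, because the transverse cones contain lines.

We consider the following five conditions (see section \ref{sec:causality} for precise definitions).
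\begin{itemize}
\item[\cK] The smallest closed transitive relation on the leaf space that contains the causal relation is antisymmetric.
\item[\cTp] There is a temporal function that is constant on leaves.
\item[\cTm] There is a time function that is constant on leaves.
\item[\cSC] Some transverse metric with wider cones is causal.
\item[\cS] The intersection of the causal relations of all transverse metrics with wider cones is antisymmetric.
\end{itemize}

\begin{theo}\label{diagram}
Every Lorentzian foliation satisfies
\[
\cK\Longrightarrow\cTp\Longrightarrow\cSC\Longrightarrow\cS
\qquad\text{and}\qquad \cTp\Longrightarrow\cTm .
\]
Apart from the formal consequences of these, no implication holds between the five conditions or their conjunctions. There are transversely flat counterexamples in every codimension $q\ge2$.
\end{theo}

In particular, both directions of the classical equivalence between stable causality and time functions fail. Among the four implications of Theorem \ref{diagram}, only the first is difficult. The other three are elementary, and we claim no novelty for them.

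\subsection{Branching of transverse geodesics}
All the failures of equivalence between the last four conditions have the same cause. Two transverse geodesics can run through the same leaves for a while and then separate. When this never happens, we say that the foliation is \textbf{non-branching} (Definition \ref{def_nb}). Suspensions of groups of isometries are non-branching, and so are foliations with complete holonomy pseudogroup. Their leaves need not be closed.

\begin{theo}\label{hawking}
For a non-branching Lorentzian foliation, the conditions \cTp, \cTm, \cSC\ and \cS\ are equivalent.
\end{theo}

\begin{theo}\label{hausdorff}
A Lorentzian foliation with Hausdorff leaf space is non-branching.
\end{theo}

\begin{coro}\label{K_causal}
A Lorentzian foliation satisfies \cK\ if and only if it satisfies \cTp\ and its leaf space is Hausdorff. If the leaf space is Hausdorff, then all five conditions are equivalent.
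\end{coro}

This contains the case of simple foliations. We also obtain a statement about ordinary spacetimes. Invariant temporal functions were constructed by M\"uller \cite{muller} for compact groups acting on globally hyperbolic spacetimes. Here nothing is assumed about the group or about properness of the action.

\begin{coro}\label{groups}
If a group of time orientation preserving isometries of a spacetime preserves a time function, then it preserves a temporal function.
\end{coro}

A sixth description of stable causality is studied in \cite{MCE}: all transverse metrics in a Whitney neighbourhood are causal. We understand this with the fine $C^0$ topology of tensors on the foliated manifold. It follows from \cSC, but it implies none of the five conditions. Indeed, let $B$ be a causal spacetime that is not stably causal, and foliate $B\times\R$ by the lines $\{b\}\times\R$. A fine neighbourhood that shrinks to zero along these lines contains only one transverse metric. We do not decide whether \cTm\ or \cS\ implies this sixth condition for branching foliations, and we will not consider it further.

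\subsection{Attractors and stable recurrence}
The proof of Theorem \ref{hawking} goes through a result that requires no causality assumption. A leaf is \textbf{stably recurrent} if, for every transverse metric with wider cones, some timelike curve starts and ends on it.

\begin{theo}\label{conley}
A non-branching Lorentzian foliation has a smooth function $\tau$, constant on leaves, such that for every future directed transversely causal vector $\xi$:
\begin{itemize}
\item $d\tau(\xi)\ge0$,
\item $d\tau(\xi)>0$ if $\xi$ is not based on a stably recurrent leaf.
\end{itemize}
\end{theo}

Building a monotone function as a sum over countably many attractors is Conley's method \cite{conley}. For spacetimes, Monclair \cite{monclair} obtains the attractors from the chronological futures of a wider metric, and Bernard and Suhr \cite{BSu} obtain smooth functions from such trapping domains. We use both ideas. The additional difficulty is that every step has to be invariant under a pseudogroup that does not a priori preserve any Riemannian metric.

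\subsection{Overview}
Section \ref{sec:causality} contains the definitions and the elementary implications. Theorem \ref{hausdorff} is proved in section \ref{sec:hausdorff}. In section \ref{sec:metrics}, we produce an invariant Riemannian metric and invariant partitions of unity. Attractors and Theorem \ref{conley} are the subject of section \ref{sec:attractors}. We deduce Theorem \ref{hawking} and the two corollaries in section \ref{sec:hawking}, and the counterexamples are given in section \ref{sec:examples}.

\section{Transverse causality}\label{sec:causality}

Manifolds are smooth, Hausdorff and second countable. We use the standard local facts of causality theory, for which we refer to \cite{min19}. An open set is called convex if it is a normal neighbourhood of each of its points.

\subsection{Reduction to a transversal}
Let $\F$ be a foliation of codimension $q\ge2$ of a connected manifold $M$, with a time oriented transverse Lorentzian metric $g$. We fix a complete transversal $T$. It is a possibly disconnected $q$-manifold, and $g$ is a time oriented Lorentzian metric on $T$. The holonomy pseudogroup $\Gamma_0$ acts on $T$ by local isometries that preserve the time orientation.

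We write $x\sim y$ when $x,y\in T$ are on the same leaf. The leaf space is $T/\!\sim$, and the projection onto it is open. The relation $\sim$ is the union of the graphs of countably many elements of $\Gamma_0$, so its classes are countable. Functions that are constant on leaves and transverse metrics correspond to $\Gamma_0$-invariant functions and metrics on $T$.

A \textbf{causal curve} in $T$ is a piecewise smooth curve, defined on a non-trivial compact interval, whose velocities are non zero, causal and future directed. It meets uncountably many leaves. A \textbf{path} is a finite sequence of piecewise smooth curves in $T$, each of which starts on the leaf where the previous one ends. It is \textbf{closed} if it ends on the leaf where it starts, and \textbf{causal} or \textbf{timelike} if all its curves are.

Two leaves are joined by a future directed transversely causal curve in $M$, in the sense of \cite{CMC,MCE}, exactly when they are joined by a causal path. In one direction, project the curve in foliation charts. In the other, a jump along a leaf followed by a short causal curve can be performed simultaneously, in a chain of charts covering the jump. The same holds for timelike curves. We write $x<y$ when a causal path goes from the leaf of $x$ to the leaf of $y$, and $x\le y$ when $x<y$ or $x\sim y$.

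\subsection{The five conditions}
A \textbf{widening} of $g$ is a smooth invariant Lorentzian metric $g'$ such that $g\prec g'$, i.e.\ every non zero $g$-causal vector is $g'$-timelike. A metric is \textbf{causal} if it has no closed causal path. Condition \cSC\ asks for a causal widening. The \textbf{Seifert relation} is the intersection of the relations $\le$ of all widenings (all pairs, if there is no widening). Condition \cS\ asks that it be antisymmetric on the leaf space. The relation $K$ is the smallest closed transitive relation on the leaf space containing $\le$, and \cK\ asks that it be antisymmetric.

A \textbf{time function} is a continuous invariant function that is strictly increasing along causal curves. A \textbf{temporal function} is a smooth invariant function whose differential is positive on non zero future directed causal vectors. Conditions \cTm\ and \cTp\ ask for their existence.

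\begin{prop}\label{easy}
We always have $\cTp\Rightarrow\cTm$ and $\cTp\Rightarrow\cSC\Rightarrow\cS$.
\end{prop}
\begin{proof}
A temporal function $\tau$ is a time function. It is also temporal for the widening $g-d\tau^2$, which is therefore causal. The relation $\le$ of a causal widening is antisymmetric and contains the Seifert relation.
\end{proof}

We will use the following theorem of Levin \cite{levin}. If $\preceq$ is a closed, reflexive and transitive relation on a second countable locally compact Hausdorff space, then there is a continuous function $u$ such that $x\preceq y$ implies $u(x)\le u(y)$, with strict inequality unless $y\preceq x$. Its use in causality theory is due to Minguzzi \cite{min10}.

\begin{prop}\label{K_time}
Condition \cK\ implies \cTm, and it implies that the leaf space is Hausdorff.
\end{prop}
\begin{proof}
The diagonal of the leaf space is $K\cap K^{-1}$, so it is closed. Apply Levin's theorem to the pull back of $K$ to $T$. The function $u$ is invariant, and it is non decreasing along causal curves. If it were constant along some causal curve, then any two points of that curve would be related by $K$ in both directions. The curve would lie in a single leaf, which is impossible.
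\end{proof}

\subsection{Leaf preserving maps}
A smooth map $k$ from an open subset of $T$ to $T$ is \textbf{leaf preserving} if $k(y)\sim y$ for all $y$ in its domain.

\begin{lemma}\label{baire}
A leaf preserving map coincides locally with elements of $\Gamma_0$ on a dense open subset of its domain. It is therefore a local isometry, and it preserves the time orientation and every continuous invariant tensor.
\end{lemma}
\begin{proof}
The domain is covered by countably many $\sigma$-compact sets of the form $\{k=\gamma\}$, with $\gamma\in\Gamma_0$. Apply Baire's theorem in each open subset. The second statement follows by continuity.
\end{proof}

We denote by $\Gamma$ the groupoid of germs of leaf preserving maps. It has the same orbits as $\Gamma_0$. Two tangent vectors are \textbf{related} if a germ of $\Gamma$ maps one to the other.

\begin{defi}\label{def_nb}
The foliation is non-branching if any two geodesics $c_1,c_2:[0,1]\to T$ with related initial velocities satisfy $c_1(1)\sim c_2(1)$.
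\end{defi}

Recall that two local isometries on a connected set coincide as soon as they agree on an open subset. Suppose that $\Gamma_0$ is generated by a countable group of isometries of $T$. By Lemma \ref{baire}, every germ of $\Gamma$ is then the germ of an element of this group, so the foliation is non-branching.

More generally, suppose that $\Gamma_0$ is complete in the sense of Haefliger \cite{haefliger}: any two points have neighbourhoods $U$, $V$ such that every germ of $\Gamma_0$ with source in $U$ and target in $V$ extends to an element of $\Gamma_0$ defined on $U$. Again $\Gamma$ consists of germs of $\Gamma_0$. The set of times at which two geodesics have related velocities is then open and closed, so the foliation is non-branching.

Given a germ $k\in\Gamma$ with source $a$ and target $b$, and a convex neighbourhood of $a$, we set
\begin{equation}\label{extension}
H_k(y)=\exp_b\big(D_ak\,(\exp_a^{-1}y)\big)
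\end{equation}
wherever this is defined. The map $H_k$ agrees with $k$ near $a$. If the foliation is non-branching, then $H_k$ is leaf preserving.

\section{Hausdorff leaf spaces}\label{sec:hausdorff}

In this section we assume that the leaf space is Hausdorff, which means that $\sim$ is closed in $T\times T$. For a Riemannian counterpart of what follows, see Lange's study of submetries with discrete fibres \cite{lange}. That case relies on the distance function, which is not available here.

We begin with a local version of the property to be proved. Call $z\in T$ \textbf{regular} if it has a neighbourhood $N$ such that any two geodesics $c_1,c_2:[0,1]\to N$ with related initial velocities satisfy $c_1(1)\sim c_2(1)$. The set $B$ of points that are not regular is closed and invariant.

If $N$ is convex and $k\in\Gamma$ has source $a$ and target $b$ in $N$, we let $D_k$ be the set of $y\in N$ such that the geodesic $s\mapsto\exp_b(s\,D_ak(\exp_a^{-1}y))$, $s\in[0,1]$, is defined and stays in $N$. This set is open and star-shaped about $a$. In this section, $H_k$ is always restricted to $D_k$.

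\begin{lemma}\label{propagation}
Let $c_1,c_2:[0,1]\to T$ be geodesics with related initial velocities. Either their velocities are related at all times, or there is a first time $t_0$ at which they are not. In the second case, $c_1(t_0)\sim c_2(t_0)$ and $c_1(t_0)\in B$.
\end{lemma}
\begin{proof}
The set of times at which the velocities are related is open, so $t_0$ exists in the second case. We have $c_1(t_0)\sim c_2(t_0)$ because $\sim$ is closed.

Suppose that $z=c_1(t_0)$ is regular, and let $N$ be a convex neighbourhood as in the definition. After composing $c_2$ near $t_0$ with a leaf preserving map, we can assume that $c_2(t_0)=z$. Choose $t<t_0$ such that both geodesics map $[t,t_0]$ into $N$, and let $k$ relate their velocities at time $t$. Then $H_k$ is leaf preserving, and $H_k\circ c_1=c_2$ on $[t,t_0]$. Hence the velocities are related at time $t_0$, a contradiction.
\end{proof}

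\noindent\textbf{Theorem \ref{hausdorff}.} \emph{A Lorentzian foliation with Hausdorff leaf space is non-branching.}

\begin{proof}
By Lemma \ref{propagation}, it is enough to prove that $B$ is empty. Assume that it is not.\\

\noindent\textbf{First step:} Choice of a point of $B$.

The closed set $R_B=\{(x,y)\in B\times B: x\sim y\}$ is covered by countably many graphs. By Baire's theorem, there are open sets $V,V'$ and $\gamma\in\Gamma_0$ such that $R_B\cap(V\times V')$ is non empty and contained in the graph of $\gamma$. Let $(z,\gamma z)$ belong to this set, and let $N\subset V$ be a convex neighbourhood of $z$ with $\gamma(N)\subset V'$. If $y_1,y_2\in B\cap N$ and $y_1\sim y_2$, then $(y_1,\gamma y_2)\in R_B\cap(V\times V')$, so $\gamma y_2=\gamma y_1$. Thus
\begin{equation}\label{injective}
\text{two points of $B\cap N$ on the same leaf are equal.}
\end{equation}
The set $B\cap N$ has empty interior. Indeed, near an interior point the only germs of $\Gamma$ would be germs of the identity, and this point would be regular. We are going to show that $z$ is regular, which is the desired contradiction.

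Let $k\in\Gamma$ have source $a\in N\setminus B$ and target in $N$. Let $A_k$ be the open set of $y\in D_k$ such that the geodesic segment $[a,y]$ misses $B$. Call $\sigma\in D_k\cap B$ a \textbf{first hit} if it is the only point of $B$ on $[a,\sigma]$. By Lemma \ref{propagation}, $H_k$ is leaf preserving on $A_k$, and $H_k(\sigma)\sim\sigma$ for every first hit $\sigma$. By \eqref{injective}, $H_k(\sigma)=\sigma$. By continuity, $D_\sigma H_k$ is a linear isometry.

Call \textbf{wall} for $k$ a hypersurface made of first hits and transverse to the segments issued from $a$.\\

\noindent\textbf{Second step:} If $\sigma$ is on a wall $S$ for $k$, then $D_\sigma H_k=\Id$.

Near $\sigma$, one side of $S$ lies in $A_k$. The isometry $D_\sigma H_k$ fixes the hyperplane $T_\sigma S$ pointwise. Suppose that it is not the identity. An isometry that fixes a degenerate hyperplane pointwise is the identity, so $T_\sigma S$ is non degenerate and $D_\sigma H_k$ is the reflection in it. The same is true at nearby points of $S$.

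Let $\nu$ be the unit normal field of $S$ pointing to the side that lies in $A_k$. For small $s>0$, the local isometry $H_k$ maps $\exp(s\nu)$ to $\exp(-s\nu)$. The smooth involution $r:\exp(s\nu)\mapsto\exp(-s\nu)$, defined near $\sigma$, is thus leaf preserving on one side of $S$. Since $r=r^{-1}$, it is leaf preserving on a full neighbourhood of $\sigma$. This proves a first fact, valid for any germ and any wall:
\begin{equation}\label{wall}
\text{at a point of a wall, $DH_k$ is the differential of a germ of $\Gamma$.}
\end{equation}

We keep the assumption $D_\sigma H_k\neq\Id$. As $r$ preserves $B$ and exchanges the two sides of $S$, there is a neighbourhood $V\subset N$ of $\sigma$, in the domain of $r$, such that $B\cap V=S\cap V$. This hypersurface is totally geodesic, being the fixed set of $r$.

Let $c_1,c_2:[0,1]\to V$ be geodesics with related initial velocities and $c_1(0)\notin S$. Then $c_1$ meets $S$ only transversally. Suppose that there is a first time $t_0$ at which the velocities are not related. By Lemma \ref{propagation}, $c_1(t_0)\in S$. Let $k'$ relate the velocities at a time slightly before $t_0$. A neighbourhood of $c_1(t_0)$ in $S$ is a wall for $k'$, and $DH_{k'}$ maps $\dot c_1(t_0)$ to $\dot c_2(t_0)$. This contradicts \eqref{wall}. Hence $c_1(1)\sim c_2(1)$.

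Since $\sim$ is closed, the condition $c_1(0)\notin S$ can be removed by approximation. So $\sigma$ is regular, which is absurd because $\sigma\in B$.\\

\noindent\textbf{Third step:} The map $H_k$ is leaf preserving on $D_k$.

Suppose first that $D_\sigma H_k=\Id$ at some first hit $\sigma$. Then $H_k$ fixes the segment $[a,\sigma]$, and $DH_k$ commutes with parallel transport along it. So $D_ak=\Id$ and $H_k$ is the identity. We can therefore assume that $D_\sigma H_k\ne\Id$ at all first hits. By the second step, there is then no wall.

We claim that $A_k$ is dense in $D_k$. If it is not, there is a non empty open set $\Omega$ of directions at $a$ such that each ray with direction $\omega\in\Omega$ has a first hit $\sigma(\omega)$. The parameter of $\sigma(\omega)$ on its ray is lower semi continuous, so $\sigma$ is continuous at every point of a residual subset of $\Omega$.

Near a first hit, some component of $H_k-\Id$ in a chart has non zero differential. Hence the first hits are covered by countably many open sets, in each of which the fixed points of $H_k$ lie on a hypersurface $S_j$ not containing $a$. The critical values of the radial projection of $S_j$ to the sphere of directions form a $\sigma$-compact set of measure zero, hence a meagre set.

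Choose a continuity point $\omega_0\in\Omega$ of $\sigma$ that is a regular value of all these projections. For some $j$ and all $\omega$ near $\omega_0$, the point $\sigma(\omega)$ is the intersection of its ray with $S_j$ near $\sigma(\omega_0)$. These points form a wall, a contradiction. This proves the claim, and the step follows because $\sim$ is closed.\\

We have shown that two geodesics in $N$ with related initial velocities end on the same leaf if they start outside $B$. As $N\setminus B$ is dense in $N$ and $\sim$ is closed, this holds for all initial points. So $z$ is regular.
\end{proof}

\section{Invariant Riemannian metrics}\label{sec:metrics}

If $X$ is a smooth invariant future directed vector field with $g(X,X)=-1$, we set $\theta=-g(X,\cdot)$ and
\begin{equation}\label{wick}
h=g+2\theta^2,\qquad g_\lambda=g-\lambda\theta^2 .
\end{equation}
Then $h$ is an invariant Riemannian metric, and $g_\lambda$ is a widening for every smooth invariant function $\lambda>0$. We call such an $X$ an \textbf{observer field}.

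\begin{lemma}\label{observer_widening}
If $g$ has a widening, then there is an observer field.
\end{lemma}
\begin{proof}
Write the widening as $g'=g(A\,\cdot,\cdot)$. At each point, the function $w\mapsto g'(w,w)$ on the hyperboloid of future directed unit timelike vectors tends to $-\infty$ at infinity. A maximum point $w_0$ is an eigenvector of $A$, with eigenvalue $a$ say. Diagonalise $A$ in an orthonormal basis $(e_i)$ of $w_0^\perp$, with eigenvalues $b_i$. The $g$-null vector $w_0+e_i$ is $g'$-timelike, so $b_i<a$. The largest eigenvalue of $A$ is therefore simple, and its future directed unit eigenvector is an observer field.
\end{proof}

Our next goal is to draw the same conclusion from a time function. We say that $\Gamma$ is \textbf{bounded} if, for every compact set $C\subset T$, the differentials of the germs with source and target in $C$ are uniformly bounded. This holds when there is an observer field. The following lemma rests on the fact that large Lorentz transformations contract a null direction, which is the starting point of Zeghib's work \cite{zeghib} on isometry groups.

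\begin{lemma}\label{bounded}
If a non-branching foliation has a time function, then $\Gamma$ is bounded.
\end{lemma}
\begin{proof}
Otherwise there are germs $k_n$ with sources $a_n\to a$, targets $b_n\to b$ and $\|Dk_n\|\to\infty$. In local orthonormal frames, $Dk_n$ is a boost of large rapidity composed on both sides with spatial isometries. After extraction, we find future directed null vectors $\xi_n\to\xi\ne0$ such that $Dk_n(\xi_n)\to0$. For small fixed $s>0$ and large $n$,
\[
\exp_{a_n}(s\xi_n)\sim\exp_{b_n}(s\,Dk_n(\xi_n)).
\]
The right hand side tends to $b$. Every continuous invariant function is therefore constant along the null geodesic $s\mapsto\exp_a(s\xi)$, for small $s>0$, and cannot be a time function.
\end{proof}

\subsection{Lifting and smoothing}
We will need the same tools on two different manifolds. Let $Y$ be a Riemannian manifold, and let $\G$ be a groupoid of germs of local isometries of $Y$ with the following property.
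\begin{itemize}
\item[(E)] Any two points of $Y$ have open neighbourhoods $U$, $V$ such that every germ of $\G$ with source in $U$ and target in $V$ extends to a map $U\to Y$ whose germs all belong to $\G$.
\end{itemize}
This is the setting of complete pseudogroups of isometries \cite{haefliger,salem}. We include proofs of the few facts that we use. Note that (E) passes to invariant open subsets.

If the foliation is non-branching and $\Gamma$ is bounded, then $\Gamma$ satisfies (E) on $T$. Indeed, for small $U$ and $V$, the map $H_k$ of \eqref{extension} is defined on all of $U$.

Paths in $Y$ are defined as before, with jumps along $\G$-orbits. Let $d(x,y)\in[0,\infty]$ be the infimum of the lengths of the paths from the orbit of $x$ to the orbit of $y$. We write $B(p,r)$ for Riemannian balls and $\G C$ for the saturation of a set $C$.

\begin{lemma}\label{lifting}
Assume that $\overline B(p,r)$ is compact. Every path of length less than $r$ that starts in the orbit of $p$ lifts to a curve starting at $p$. That is, the path can be cut into finitely many arcs whose images by maps with germs in $\G$ fit together into such a curve. In particular, $\{d(p,\cdot)<r\}=\G B(p,r)$.
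\end{lemma}
\begin{proof}
We lift the curves of the path one after the other. Let $c:[0,1]\to Y$ be one of them. Cover $c([0,1])\times\overline B(p,r)$ by finitely many products $U\times V$ as in (E). There is $\delta>0$ such that, for all $t$ and all $y\in\overline B(p,r)$, one of them contains $c([t,t+\delta]\cap[0,1])\times\{y\}$. If the lift has reached $y$ at time $t$, a germ from $c(t)$ to $y$ extends to $U$ and lifts the next arc. Lengths are preserved, so the lift stays in $B(p,r)$.
\end{proof}

It follows that the quotient $Q$ of $Y$ by the relation $d=0$, with the distance $\min(d,1)$, is locally compact and $\sigma$-compact. Its open sets correspond to the invariant open sets of $Y$.

Fix a smooth function $\phi\ge0$ on Euclidean space that is radial, positive at $0$, supported in the unit ball and of integral one. For a continuous function $u$, consider the convolution of Greene and Wu \cite{GW}:
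\begin{equation}\label{convolution}
u_\e(y)=\int_{T_yY}u(\exp_y(\e v))\,\phi(v)\,dv .
\end{equation}

\begin{lemma}\label{partition}
Let $p\in Y$, and let $r>0$ be small enough.
\begin{enumerate}
\item If $u$ is continuous and invariant, then for small $\e$ the restriction of $u_\e$ to $B(p,r)$ extends to a smooth invariant function on $\G B(p,r)$. These functions converge uniformly to $u$ as $\e\to0$.
\item There is a smooth invariant function $\beta\ge0$ on $Y$, supported in $\G B(p,r)$ and positive on $\G B(p,r/2)$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(3)] Given a positive function $r(\cdot)$, there are points $p_i$, radii $r_i<r(p_i)$ and a smooth invariant partition of unity $(\vartheta_i)_{i\ge1}$ such that $\vartheta_i$ is supported in $\G B(p_i,r_i)$ and the sets $\G B(p_i,3r_i)$ form a locally finite family.
\item[(4)] If $m$ is an invariant function that is locally bounded below by positive constants, then there is a smooth invariant function $\rho$ with $0<\rho<m$ and $|d\rho|<m$.
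\end{enumerate}
\end{lemma}
\begin{proof}
Take $r$ such that $\overline B(p,3r)$ is compact and contained in $U\cap V$, where $U,V$ are given by (E) for the pair $(p,p)$. For small $\e$, the function $u_\e$ is smooth on $B(p,r)$. A germ between two points of $B(p,r)$ extends to a local isometry on $U$ that preserves $u$. So $u_\e$ takes the same value at these two points, which gives (1).

For (2), apply (1) to $\max(0,r/2-d(p,\cdot))$ with $\e<r/4$, and extend by zero.

For (3), use an exhaustion of $Q$ by compact sets to choose $p_i$ and small $r_i$ such that the sets $\G B(p_i,r_i/2)$ cover $Y$ and the sets $\G B(p_i,3r_i)$ are locally finite. Then normalise the functions given by (2).

By invariance, $|d\vartheta_i|$ is bounded, and $m$ has a positive lower bound on the support of $\vartheta_i$. So $\rho=\sum a_i\vartheta_i$ satisfies (4) if the numbers $a_i>0$ are small enough.
\end{proof}

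We will also use twice the following remark. Given countably many smooth functions or vector fields $f_n$ on $T$, the series $\sum a_nf_n$ converges with all its derivatives on compact sets if the numbers $a_n>0$ are small enough.

\subsection{Construction of an observer field}

\begin{prop}\label{observer_time}
A non-branching foliation with a time function has an observer field.
\end{prop}
\begin{proof}
Let $\pi:\HH\to T$ be the bundle of future directed unit timelike vectors. The Levi-Civita connection splits $T_w\HH$ into a horizontal space, which we endow with $g+2g(w,\cdot)^2$, and a vertical space, which we endow with $g$. Local isometries of $T$ lift to local isometries of this Riemannian metric. By Lemma \ref{bounded}, $\Gamma$ is bounded, so it satisfies (E). Its lift $\G$ to $\HH$ satisfies (E) as well.

Given $w_0\in\HH$, Lemma \ref{partition} provides a smooth invariant function $\beta\ge0$ on $\HH$, positive at $w_0$ and supported in $\G C$ for a compact set $C$. Since $\Gamma$ is bounded, the support of $\beta$ is compact above every compact subset of $T$. Hence
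\[
X_\beta(y)=\int_{\HH_y}\beta(w)\,w\;d\mathrm{vol}(w)
\]
is a smooth invariant vector field. At each point it is zero or future directed timelike, and it does not vanish near $\pi(w_0)$. A convergent sum of countably many such fields is timelike everywhere, and we normalise it.
\end{proof}

\section{Invariant attractors}\label{sec:attractors}

In this section and the next one, whenever the foliation is non-branching and has an observer field, we use the metrics \eqref{wick} and apply the previous lemmas to $Y=T$, $\G=\Gamma$ and the metric $h$. Causal vectors are non zero and future directed, and they refer to $g$ unless stated otherwise.

We start with a smoothing lemma.

\begin{lemma}\label{smoothing}
Assume that the foliation is non-branching and has an observer field. Let $F$ be a locally Lipschitz invariant function on an invariant open set $N$. Suppose that each point of $N$ has a neighbourhood on which, for some $c>0$, the inequality $dF(\xi)\ge c|\xi|$ holds at almost every point for all causal vectors $\xi$. Then there is a smooth invariant function $\widetilde F$ on $N$ such that $|\widetilde F-F|<1/4$ and $d\widetilde F(\xi)>0$ for all causal $\xi$.
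\end{lemma}
\begin{proof}
Apply Lemma \ref{partition} on $N$, with radii such that $F$ is Lipschitz on $B(p_i,3r_i)$ and the inequality holds there with a constant $c_i$.

Differentiating \eqref{convolution} shows that $dF_\e(\xi)$ is an average of values of $dF$ at points within distance $\e$, on vectors that differ from the parallel transport of $\xi$ by $O(\e)|\xi|$. If $\xi$ is causal, these vectors are within $O(\e)|\xi|$ of causal vectors. So $dF_\e(\xi)\ge c_i|\xi|/2$ on $\Gamma B(p_i,r_i)$ for small $\e$.

Let $e=\sum\vartheta_ic_i/2$. Choose $\e_i$ so that the last inequality holds for $F_i=F_{\e_i}$, and so that
\[
|F_i-F|<1/4,\qquad |F_i-F|\,|d\vartheta_i|\le2^{-i-1}e
\]
on the support of $\vartheta_i$. Put $\widetilde F=\sum\vartheta_iF_i$. Since $\sum d\vartheta_i=0$, we have
\[
d\widetilde F(\xi)=\sum\vartheta_i\,dF_i(\xi)+\sum(F_i-F)\,d\vartheta_i(\xi)\ge e|\xi|/2
\]
for every causal vector $\xi$.
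\end{proof}

\begin{defi}
A trapping domain is an invariant open set $U\subset T$ for which there is a widening $g'$ such that every future directed $g'$-timelike curve starting in $U$ stays in $U$.
\end{defi}

These sets play the role of Conley's attracting neighbourhoods.

\begin{prop}\label{attractor}
Let $U$ be a trapping domain of a non-branching foliation. There is a smooth invariant function $f:T\to[0,1]$ such that $df(\xi)\ge0$ for all causal vectors $\xi$, with strict inequality at the points of $\partial U$.
\end{prop}
\begin{proof}
There is an observer field by Lemma \ref{observer_widening}. The set $\partial U$ is an achronal boundary for $g'$, so it is locally a Lipschitz graph and has measure zero. Consider the invariant locally Lipschitz function
\[
s(y)=\min\big(1,d(y,T\setminus U)\big)-\min\big(1,d(y,U)\big).
\]
By Lemma \ref{lifting}, it vanishes exactly on $\partial U$. Near each point of $\partial U$, it is the usual signed distance to $\partial U$ for the metric $h$.\\

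\noindent\textbf{First step:} Near each $p\in\partial U$, there is $c>0$ such that $ds(\xi)\ge c|\xi|$ at almost every point, for all causal $\xi$.

Let $y\notin\partial U$ be a point close to $p$ at which $s$ is differentiable, and let $z\in\partial U$ be a nearest point. The gradient of $s$ at $y$ is a unit vector tangent to the geodesic from $y$ to $z$. Let $\nu$ be its parallel transport to $z$. We claim that $h(\nu,\eta)\ge0$ for every future directed $g'$-timelike vector $\eta$ at $z$.

Suppose that $h(\nu,\eta)<0$. If $y\in U$, then $\nu$ is the inner normal at $z$ of the ball $B(y,s(y))\subset U$. A curve leaving $z$ with velocity $-\eta$ enters this ball, which forces $z\in U$. If $y\notin\overline U$, then $\nu$ is the outer normal of the ball $B(y,|s(y)|)$, which misses $U$. A curve leaving $z$ with velocity $\eta$ enters this ball, although the $g'$-chronological future of $z\in\overline U$ lies in $U$. Both cases are absurd.

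Since $g\prec g'$, there is $c>0$ such that, near $p$, every vector within distance $2c|\xi|$ of a causal vector $\xi$ is future directed and $g'$-timelike. Taking $\eta=\xi-2c|\xi|\nu$ gives $h(\nu,\xi)\ge2c|\xi|$ at $z$. The estimate at $y$ follows if $y$ is close enough to $p$.\\

\noindent\textbf{Second step:} Choice of the width.

For $y\in T$, consider the numbers $\mu\in(0,1]$ such that one of the following holds on a neighbourhood of $y$: either $|s|>\mu$, or $ds(\xi)\ge\mu|\xi|$ at almost every point for all causal $\xi$. Let $m(y)$ be half of their supremum. The function $m$ is invariant and lower semi continuous, and it is positive by the first step.

Lemma \ref{partition} gives a smooth invariant function $\rho>0$ with $\rho<m/4$ and $|d\rho|<m/4$. Let $F=s/\rho$ and $N=\{|F|<2\}$. At $y\in N$ we have $|s(y)|<m(y)$, so it is the second alternative that holds near $y$ for $\mu=m(y)$. Shrinking the neighbourhood so that $|F|<2$ and $|d\rho|<\mu/4$ on it, we get
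\[
dF(\xi)=\frac{ds(\xi)-F\,d\rho(\xi)}{\rho}\ge\frac{\mu}{2\rho}\,|\xi|
\]
at almost every point of this neighbourhood, for all causal $\xi$.\\

\noindent\textbf{Third step:} Construction of $f$.

Let $\widetilde F$ be given by Lemma \ref{smoothing} on $N$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\chi'>0$ on $(-1,1)$. Set $f=\chi\circ\widetilde F$ on $N$, $f=1$ on $\{F>3/2\}$ and $f=0$ on $\{F<-3/2\}$. These definitions agree on the overlaps, so $f$ is smooth, and $df(\xi)\ge0$ for causal $\xi$. On $\partial U$ we have $|\widetilde F|<1/4$, so the inequality is strict there.
\end{proof}

Let $R\subset T$ be the set of points on stably recurrent leaves. Thus $x\in R$ if, for every widening, there is a closed timelike path starting at $x$.

\begin{proof}[Proof of Theorem \ref{conley}]
Let $x\notin R$, and let $g'$ be a widening with no closed timelike path starting at $x$. Let $U$ be the set of points whose leaf is reached from $x$ by a $g'$-timelike path. It is a trapping domain, and $x\in\overline U\setminus U$. Proposition \ref{attractor} gives a function $f_x$ whose differential is non negative on all causal vectors, and positive on those based in some neighbourhood of $x$. Countably many of these neighbourhoods cover $T\setminus R$. A convergent sum of the corresponding functions, with positive coefficients, is the required $\tau$. If $R=T$, we take $\tau=0$.
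\end{proof}

\section{Hawking's Theorem for foliations}\label{sec:hawking}

We now show that each of \cTm, \cSC\ and \cS\ forces $R$ to be empty. We need the following form of the limit curve theorem.

\begin{lemma}\label{limit}
Assume that there is an observer field. Let $p\in T$, and let $r>0$ be small enough. Let $c_n$ be curves of length $r$ that start in $\overline B(p,r)$, with $c_n$ causal for $g_{1/n}$. After extraction, their initial and final points converge to the initial and final points of a causal curve for $g$.
\end{lemma}
\begin{proof}
Take $r$ such that $\overline B(p,3r)$ is compact and carries a smooth function $t$ with $dt(\xi)\ge|\xi|$ for all $g_1$-causal $\xi$. Parametrise the curves by arc length. A subsequence converges uniformly to a Lipschitz curve, whose velocity is almost everywhere in the closed future cone of $g$. The function $t$ increases by at least $r$ along it, so its endpoints are distinct. They are therefore joined by a piecewise smooth causal curve.
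\end{proof}

The next argument cuts a closed path into pieces along which the time function makes a definite gain. The same device is used for chains in \cite{monclair}.

\begin{prop}\label{time_stable}
A non-branching foliation with a time function satisfies \cSC.
\end{prop}
\begin{proof}
Let $\tau$ be a time function. There is an observer field by Proposition \ref{observer_time}. Choose $p_i$ and $r_i$ as in Lemma \ref{partition}, with $r_i$ small enough for Lemma \ref{limit}. By that lemma, there are constants $\lambda_i,\eta_i>0$ such that $\tau$ increases by at least $\eta_i$ along every $g_{\lambda_i}$-causal curve of length $r_i$ starting in $B(p_i,r_i)$. Local finiteness and Lemma \ref{partition} give a smooth invariant function $\lambda>0$ such that $\lambda<\lambda_i$ on $\Gamma B(p_i,2r_i)$ for all $i$.

Suppose that $g_\lambda$ has a closed causal path, and run along it indefinitely. At any moment, the current point is on the leaf of a point $y$ of some $B(p_i,r_i)$. By Lemma \ref{lifting}, the next portion of length $r_i$ lifts to a curve starting at $y$. This curve stays in $B(p_i,2r_i)$, so it is $g_{\lambda_i}$-causal, and $\tau$ increases by at least $\eta_i$ along that portion. Only finitely many indices $i$ occur, because the path is compact. Hence $\tau$ is unbounded on the path, which is absurd.
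\end{proof}

\begin{prop}\label{seifert}
If a non-branching foliation satisfies \cS, then $R=\emptyset$.
\end{prop}
\begin{proof}
Since there is more than one leaf, \cS\ implies that there is a widening, hence an observer field. Let $\Lambda$ be the set of smooth invariant functions $\lambda:T\to(0,1]$. Any two elements of $\Lambda$ have a common minorant in $\Lambda$. By Lemma \ref{partition}, every widening $g'$ satisfies $g_\lambda\prec g'$ for some $\lambda\in\Lambda$.

Suppose that $x\in R$, and fix a small $r>0$. For $\lambda\in\Lambda$, take a closed $g_\lambda$-timelike path starting at $x$, repeated until its length exceeds $r$. Lift its initial portion of length $r$ from $x$, and let $y_\lambda$ be the final point of the lift. There is a $g_\lambda$-timelike path from $y_\lambda$ to $x$.

Let $y\in\overline B(x,r)$ be a cluster point of the net $(y_\lambda)$, where $\Lambda$ is directed downwards. By Lemma \ref{limit}, there is a causal curve from $x$ to $y$. Choose a point $z$ on this curve, before its end, with $z\not\sim x$.

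Let $g'$ be a widening. The chronological future of $z$ for $g'$ is an open neighbourhood of $y$, so it contains $y_\lambda$ for some $\lambda$ with $g_\lambda\prec g'$. Hence $z\le x$ for $g'$. We also have $x\le z$ for $g$. The Seifert relation is therefore not antisymmetric.
\end{proof}

\noindent\textbf{Theorem \ref{hawking}.} \emph{For a non-branching Lorentzian foliation, the conditions \cTp, \cTm, \cSC\ and \cS\ are equivalent.}

\begin{proof}
Propositions \ref{easy} and \ref{time_stable} give $\cTp\Rightarrow\cTm\Rightarrow\cSC\Rightarrow\cS$. If \cS\ holds, then $R=\emptyset$ by Proposition \ref{seifert}, and the function of Theorem \ref{conley} is temporal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{K_causal}]
Assume \cK. By Proposition \ref{K_time}, the leaf space is Hausdorff and there is a time function. Theorems \ref{hausdorff} and \ref{hawking} give \cTp.

Conversely, assume that the leaf space is Hausdorff and that $\tau$ is a temporal function. The foliation is non-branching and has an observer field. Write $x\preceq y$ when $f(x)\le f(y)$ for all temporal functions $f$. This relation is closed and transitive and contains $\le$, so it contains $K$.

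Let $x\not\sim y$. The leaf of $y$ is closed, so Lemma \ref{partition} gives a smooth invariant function $\beta$, supported in the saturation of a compact set, with $\beta(x)>0=\beta(y)$. By invariance, $\tau+\e\beta$ is temporal for all small $\e$. These functions cannot all take the same value at $x$ and $y$. So $\preceq$ is antisymmetric on the leaf space, and so is $K$.

The last statement of the corollary now follows from Theorems \ref{hausdorff} and \ref{hawking}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Let $G$ act on the spacetime $N$, and let $G_0$ be a countable subgroup that is dense in $G$ for the compact open topology. The fundamental group of the plane minus an infinite closed discrete set surjects onto $G_0$. The suspension of this representation is a Lorentzian foliation with transversal $N$, whose holonomy pseudogroup is generated by $G_0$. It is non-branching and satisfies \cTm. By Theorem \ref{hawking}, there is a $G_0$-invariant temporal function. It is $G$-invariant by continuity.
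\end{proof}

\section{Branching counterexamples}\label{sec:examples}

The implications of Theorem \ref{diagram} follow from Proposition \ref{easy} and Corollary \ref{K_causal}. It remains to construct foliations with the following properties.
\begin{center}
\begin{tabular}{c|l|l}
Example & satisfies & does not satisfy\\ \hline
1 & \cTm\ and \cS & \cSC\\
2 & \cTm & \cS\\
3 & \cTm\ and \cSC & \cTp\\
4 & \cSC & \cTm\\
5 & \cTp & \cK
\end{tabular}
\end{center}
Since \cK, \cTp, \cSC\ and \cS\ form a chain, these five examples exclude every other implication. The last three use non separated leaves, in the manner of Haefliger and Reeb \cite{HR}.

\subsection{Realising a pseudogroup}
Let $T$ be a countable disjoint union of open subsets of the Minkowski plane, and let $k_i:U_i\to T$ be countably many translations between open subsets of $T$. The pseudogroup that they generate is realised by the following standard construction.

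Let $\Sigma$ be the plane minus a locally finite family of disjoint closed discs, two for each $i$. Choose disjoint collars $A_i\simeq S^1\times(0,1)$ and $A_i'\simeq S^1\times(2,3)$ of these discs, where the last coordinate $\zeta$ tends to $1$, respectively $2$, at the removed disc. Attach to $T\times\Sigma$ the tubes $U_i\times S^1\times(0,3)$. The point $(y,\alpha,\zeta)$ is identified with $(y,(\alpha,\zeta))\in T\times A_i$ if $\zeta<1$, and with $(k_i(y),(\alpha,\zeta))\in T\times A_i'$ if $\zeta>2$.

The graph of the gluing is closed, so the result is a Hausdorff $4$-manifold. It is foliated by surfaces, with complete transversal $T$ and holonomy pseudogroup generated by the $k_i$. It is connected in all the examples below. In codimension $q>2$, multiply $T$ by Euclidean $\R^{q-2}$; the arguments are unchanged.

We write the Minkowski metric as $g=-du\,dv$, with $u$ and $v$ increasing to the future. We put $t=u+v$ and denote the origin by $o$. For constant $\lambda>0$, the metric $g^\lambda=g-\lambda\,dt^2$ is invariant under translations. It is therefore a widening in every example, and $t$ increases strictly along its causal curves.

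For $n\ge1$, set
\[
\e_n=2^{-n},\qquad \ell_n=\e_n/10,\qquad p_n=(-\e_n,-\e_n),\qquad q_n=p_n+\ell_n(1,-\e_n).
\]
Let $\sigma_n$ be the translation taking $p_n$ to $q_n$, and let $O_n$ be the open Euclidean disc of radius $\ell_n/3$ around $p_n$. The intervals $I_n=[-\e_n-2\ell_n,-\e_n+2\ell_n]$ are disjoint. Let $\psi$ be a continuous function with slope $\e_n$ on $I_n$ and slope $1$ elsewhere. The function
\[
\tau(u,v)=v+\psi(u)
\]
is strictly increasing along causal curves. It satisfies $\tau\circ\sigma_n=\tau$ on the strip $W_n=\{|u+\e_n|<\ell_n/3\}$, which contains $O_n$.

\subsection{Time functions without stable causality}\ \\

\noindent\textbf{Example 1.} Let $T$ be the plane, with generators $\sigma_n|_{O_n}$. Then $\tau$ is a time function.

For any widening $g'$, the vector $(1,0)$ at $o$ is timelike. So the segment from $p_n$ to $q_n$ is $g'$-timelike and future directed for large $n$. It is a closed path, and \cSC\ fails.

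Let us check \cS. The slabs $Z_n=\{|t-t(p_n)|\le2\ell_n\}$ are disjoint, and $Z_n$ contains $O_n$ and $\sigma_n(O_n)$. Let $\varphi$ be a continuous function of $t$ with slope $0$ on these slabs and slope $1$ elsewhere. It is invariant, and non decreasing along $g^\lambda$-causal curves. Hence a closed $g^\lambda$-causal path lies in a single slab $Z_n$, where only $\sigma_n$ acts. The function $v+\e_nu$ is invariant under $\sigma_n$, and it is temporal for $g^\lambda$ when $\lambda$ is small enough, depending on $n$. Thus no leaf lies on closed $g^\lambda$-causal paths for all $\lambda$, and the Seifert relation is antisymmetric.\\

\noindent\textbf{Example 2.} Let $T$ be the plane, with generators $\sigma_n|_{W_n}$. Again $\tau$ is a time function. The point $y=(0,-1)$ satisfies $y<o$ and $y\not\sim o$. We show that $o\le y$ for every widening $g'$.

Choose $\e\in(0,1)$ such that $(1,-\e)$ and $(-\e,1)$ are future directed and $g'$-timelike at all points of $[-1,1]\times[-2,2]$. Choose $n$ with $\e_n<\e$. Starting from $o$ in the direction $(-\e,1)$, we reach the line $u=-\e_n$ at a point with $0<v<1$. From a point of this line, move by $\ell_n(1,-\e)$ and jump back to the line with $\sigma_n^{-1}$. This lowers $v$ by $(\e-\e_n)\ell_n$. Repeat until $v\le-1$ for the first time. The point that we have reached is in the causal past of $y$. So \cS\ fails, although widenings exist.

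\subsection{Stable causality without temporal or time functions}
Let $O$ be an open disc with centre $p$, and let $\sigma$ be a translation such that $t\circ\sigma\ge t$. To add a \textbf{bridge} from $p$ to $\sigma(p)$, we add to the plane a disjoint copy $O^*$ of $O$ and two generators. The first maps $O^*\cap\{t<t(p)\}$ to the plane by the identity, and the second maps $O^*\cap\{t>t(p)\}$ to the plane by $\sigma$.

Suppose that $T$ is obtained from the plane by adding countably many bridges. Then:
\begin{itemize}
\item Every continuous invariant function takes the same value at $p$ and $\sigma(p)$. Indeed, both values are equal to its value at the centre of $O^*$.
\item Condition \cSC\ holds. To see this, define $t^*=t$ on the plane and on each $O^*\cap\{t\le t(p)\}$, and $t^*=t\circ\sigma$ on each $O^*\cap\{t>t(p)\}$. This discontinuous function is invariant, and strictly increasing along $g^1$-causal curves. So $g^1$ is causal.
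\end{itemize}

\noindent\textbf{Example 3.} Add a bridge from $p_n$ to $q_n$ for every $n$, using the disc $O_n$. Condition \cSC\ holds, and $\tau$, given by the same formula on each $O_n^*$, is a time function. If $f$ is an invariant $C^1$ function, then
\[
df_o(1,0)=\lim_{n\to\infty}\frac{f(q_n)-f(p_n)}{\ell_n}=0 .
\]
As $(1,0)$ is a null vector, there is no temporal function.\\

\noindent\textbf{Example 4.} Add a single bridge from $o$ to $(1,1)$. Condition \cSC\ holds. Every continuous invariant function takes the same value at these two points, which are joined by a timelike curve. So there is no time function.\\

\noindent\textbf{Example 5.} Add a single bridge from $o$ to $(1,-1)$. The function $t$ is invariant and temporal. The leaves of $o$ and of the centre of $O^*$ are distinct and cannot be separated, so \cK\ fails by Proposition \ref{K_time}.\\

This completes the proof of Theorem \ref{diagram}.

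\end{document}
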